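# Spectral Convergence of kNN Self-tuned Graph Laplacians without a Lower Bound on the Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-tuned kernels take the bandwidth at each data point to be its $k$-nearest neighbor (kNN) distance, in order to handle regions of low density. The existing spectral convergence theory of graph Laplacians leaves these regions out. It assumes a compact support and a density bounded from below, which excludes even a single Gaussian. This paper removes the assumption for the self-tuned Gaussian kernel, with bandwidths computed from the data themselves and no point discarded. For every smooth positive density $p$ on $\mathbb R^d$, $d\ge2$, and on a large class of manifolds, we prove that the graph heat semigroup converges to that of the conformal metric $p^{2/d}g$. No tail or moment condition is needed. For densities with regular tails, including all finite mixtures of Gaussian or of Student distributions, we prove that the eigenvalues and eigenvectors of the random-walk Laplacian converge, with rates when $d\ge3$. For $d\ge4$ the eigenvalue rate is $N^{-2/(d+4)}$ up to logarithms, as is known for fixed bandwidths on compact manifolds. For the un-normalized Laplacian on Student data, we find a transition at $k=N^{2/(d+2)}$ from convergence to collapse of the spectrum. The main step is a Hardy inequality on the random graph that holds out to the most isolated sample point.

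## 1 Introduction

Spectral clustering, Laplacian eigenmaps and diffusion maps represent a dataset $\{x_i\}_{i=1}^N\subset\mathbb R^m$ by the first eigenvectors of a graph Laplacian [2, 11, 21]. When the data are spread unevenly, a kernel bandwidth that resolves the dense regions disconnects the sparse ones. Zelnik-Manor and Perona [22] therefore proposed the self-tuned affinity

$$W_{ij}=\exp\Big(-\frac{\|x_i-x_j\|^2}{\sigma_0^2\,\hat R_i\hat R_j}\Big),\tag{1}$$

where $\hat R_i$ is the distance from $x_i$ to its $k$-th nearest neighbor among the other data points.

Cheng and Wu [8] analyzed this kernel for samples from a density $p$ on a $d$-dimensional manifold $\mathcal M$. They proved point-wise convergence of the operator and convergence of its Dirichlet form, and they showed that self-tuning reduces the variance error where $p$ is small. They asked whether the bandwidths can be computed from the same sample, whether and how fast the eigenpairs converge, and why the random-walk Laplacian seems to do better than the un-normalized one.

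A more basic question lies behind these. The analysis in [8], like the spectral convergence theory in general, assumes that $\mathcal M$ is compact and $p\ge p_{\min}>0$. Under this assumption a fixed bandwidth is also consistent. Does self-tuning give the correct spectrum when the density really does go to zero? Point-wise estimates cannot decide this. In the tails, $\hat R_i$ is not close to any multiple of $p^{-1/d}$, and one weakly attached group of points is enough to create a spurious eigenvalue near zero.

We answer this question, and the three questions of [8] for the kernel (1). Let

$$\mathcal Lf=-p^{-1}\operatorname{div}\big(p^{1-2/d}\nabla f\big),\qquad h=\Big(\frac{k}{v_dN}\Big)^{1/d},$$

where $v_d$ is the volume of the unit ball. Our results are as follows.

- **Arbitrary tails** (Theorem 3.3). Let $p$ be any smooth positive density on $\mathbb R^d$, or on a properly embedded manifold with at most Euclidean volume growth. Then the graph heat semigroup converges to $e^{-t\mathcal L}$, and graph eigenvectors that do not localize converge to eigenfunctions.

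- **Eigenpairs** (Theorem 3.5). If the tails are regular, the eigenvalues and eigenvectors of the random-walk Laplacian converge. For $d\ge3$, up to logarithmic factors, the errors are
$$k^{-1/2}+h^{\min(2,\,d-2)}\ \text{ for eigenvalues},\qquad k^{-1/2}+h^{\min(2,\,d/2-1)}\ \text{ for eigenvectors in the energy norm}.$$
This covers Gaussian mixtures, heavy tails, and densities with isolated zeros or poles. Some tail condition is necessary (Example 4.3).

- **Normalization** (Proposition 3.6). On Student data the un-normalized Laplacian is consistent for $k\le N^{2/(d+2)-\eta}$. For $k\ge N^{2/(d+2)+\eta}$ each of its low eigenvalues tends to zero.

**Notations.** Write $\Lambda=\log N$. Constants $C,c>0$, and those implied by $\lesssim$ and $\asymp$, may depend on the model and on a fixed test function or eigenvalue index, but not on $N$ or $k$. We write $a\lessapprox b$ for $a\lesssim\Lambda^Cb$, where the exponent depends only on $m$ and on the number $\kappa$ of Assumption 2. Balls $B(x,t)$ are Euclidean balls of $\mathbb R^m$, and $N$ is always large. A function on $\mathcal M$ is identified with its vector of values on the sample.

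### 1.1 Summary of Algorithm

Given $k$ and a fixed $\sigma_0>0$, compute the $\hat R_i$, the matrix (1) and the degree matrix $D=\operatorname{diag}(D_i)$, $D_i=\sum_jW_{ij}$. Then compute the first eigenpairs of

$$L_{rw}=\frac4\epsilon(I-D^{-1}W)\quad\text{or}\quad L_{un}=\frac{4}{\epsilon\bar D}(D-W),\qquad \epsilon=\sigma_0^2h^2,\quad \bar D=N(\pi\epsilon)^{d/2}\asymp k .$$

The prefactors only rescale the eigenvalues, so the eigenvectors require no knowledge of $d$ or $p$. Throughout the paper,

$$(\log N)^A\le k\le N^{1-\eta},\tag{2}$$

where $\eta>0$ is fixed and $A$ is a sufficiently large constant depending on $m$ and $\kappa$.

### 1.2 Related Works

The point-wise limit of self-tuned kernels was identified by Ting, Huang and Jordan [20]. Rates on compact manifolds were obtained in [8], and in [7] with bandwidths computed from the same sample.

Spectral convergence rates on compact manifolds were proved in [5, 14] and later improved. Calder and García Trillos [6] obtained $N^{-1/(d+4)}$ for kNN graphs. For fixed bandwidths, $N^{-2/(d+4)}$ was proved for eigenvalues in [9] and for eigenpairs in the energy norm in [15]. Sparse graphs of constant intensity on bounded domains are treated in [1], and semigroup approximation is studied in [10]. Divol [13] allows very irregular spaces, but needs about $\log N$ samples in every ball at the scale of the bandwidth. Mixtures with unbounded support are treated in [19] with a kernel that does not shrink. To our knowledge, no earlier result proves convergence of the spectrum to that of a differential operator, with a bandwidth shrinking in $N$, for data with unbounded support.

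The closest works in purpose are those of Berry and Harlim [3] and Berry and Sauer [4]. The first explains, through point-wise error estimates, why unbounded data call for variable bandwidths. The second singles out the metric $p^{2/d}g$ and computes the bias and variance of Rayleigh quotients. Its consistency statement for unweighted graphs is left as a conjecture in the non-compact case. We treat the weighted graph (1).

We borrow several ideas. Interpolation from a graph to the manifold follows [5, 14]. Measuring consistency in a dual energy norm follows [15]. Chains of Whitney balls are a classical route to Poincaré inequalities [17], and the compactness argument is in the spirit of [18]. The main new ingredient is the control of the graph in the region that the sample does not resolve (Proposition 3.4).

## 2 kNN Bandwidth without a Lower Bound on the Density

All proofs are in Section 5 and the Appendix.

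**Assumption 1.** $\mathcal M\subset\mathbb R^m$ is a smooth embedded manifold without boundary, of dimension $d\ge2$, with induced metric $g$. It need not be compact, complete or connected. The points $x_1,x_2,\dots$ are i.i.d. with law $\mu=p\,dV$, where $p$ is smooth and positive on $\mathcal M$.

### 2.1 Local Scales and the Tail Condition

**Definition 2.1.** A function $r:\mathcal M\to(0,\infty)$ is a *regularity radius* if $|r(x)-r(y)|\le\|x-y\|/10$ and each $x$ has a chart

$$\Phi_x(u)=x+r(x)\big(u+F_x(u)\big)\in\mathcal M,\qquad u\in T_x\mathcal M,\ |u|<1,$$

with the following properties. The map $F_x$ takes values in $(T_x\mathcal M)^\perp$ and vanishes at $0$ with its differential. The image of $\Phi_x$ contains $\mathcal M\cap B(x,r(x))$. The derivatives of $F_x$ of orders 1 to 5, and those of $\log p\circ\Phi_x$ of orders 1 to 4, have norm at most $1/10$.

A regularity radius always exists (Lemma A.1), and we fix one. Set

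$$\ell=r\,p^{1/d},\qquad \bar R=h\,p^{-1/d},\qquad \|f\|_*=\sup_x\|f\circ\Phi_x\|_{C^4(\{|u|<1/2\})}.$$

Up to constants, $N\ell(x)^d$ is the expected number of samples in the ball around $x$ on which $\mathcal M$ and $p$ are nearly flat. The function $\ell$ is bounded and the sets $\{\ell\ge s\}$ are compact. Thus "the tails" means the region where $\ell$ is small.

**Assumption 2 (regular tails).** There are $\kappa\ge0$, $C,c>0$ and a compact set $\mathcal M_0\subset\mathcal M$ such that:

- (T1) $\mu(\ell\le t)\le Ct^d\log^\kappa(2+1/t)$ for all $t>0$.
- (T2) Each $x$ is joined to $\mathcal M_0$ by a Lipschitz path $\gamma$ in $\mathcal M$ with $\gamma(0)=x$, $|\gamma'|\le r(\gamma)$ and $\ell(\gamma(t))\ge ce^{ct}\ell(x)$.
- (T3) Either $\kappa=0$, or the local Lipschitz constant of $r$ at $x$ tends to $0$ as $\ell(x)\to0$.

Condition (T1) limits the size of the tails, and (T2) says that they contain no isolated pockets. The two cases of (T3) correspond to power-law tails and to lighter ones. Section 4 verifies the assumption in examples.

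### 2.2 Bandwidths and Degrees

Since $\bar R/r=h/\ell$, the kNN ball lies well inside a chart when $\ell\ge s_N:=\Lambda^3h$. Define

$$\delta=\sqrt{\Lambda/k}+h^2/\ell^2,\qquad \varrho=\tfrac1{100}\min(\bar R,r).$$

Call $x,y$ *near* if $\|x-y\|\le\Lambda^2\min(\bar R(x),\bar R(y))$, and put

$$\bar K(x,y)=\exp\Big(-\frac{\|x-y\|^2}{\sigma_0^2\bar R(x)\bar R(y)}\Big)\mathbf 1_{\{x,y\text{ near}\}}.$$

**Proposition 2.2.** Under Assumption 1, almost surely $D_i\lesssim k$ for all $i$. With probability at least $1-N^{-5}$, the following hold for all $i$.

1. $\hat R_i\ge\varrho(x_i)$.
2. If $\ell(x_i)\ge s_N/2$, then $|\hat R_i/\bar R(x_i)-1|\lesssim\delta(x_i)$.
3. If $\ell(x_i)\ge s_N$, then $|W_{ij}/\bar K(x_i,x_j)-1|\lesssim\Lambda^4\delta(x_i)$ for $x_j$ near $x_i$, and $W_{ij}\le e^{-c\Lambda^2}$ for all other $j$. Moreover, $|D_i/\bar D-1|\lesssim\Lambda^4\delta(x_i)\lesssim1/\Lambda$.

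## 3 Analysis of Graph Laplacian

### 3.1 The Limiting Operator and Dirichlet Forms

Let

$$\mathcal E(f,f')=\int\nabla f\cdot\nabla f'\,p^{1-2/d}\,dV,\qquad \mathcal H=\{f\in H^1_{loc}\cap L^2(\mu):\mathcal E(f)<\infty\}.$$

Here $\mathcal E(f)=\mathcal E(f,f)$, and $\mathcal E_S$ will denote the integral over a set $S$. The self-adjoint operator of this form in $L^2(\mu)$ is $\mathcal L$. It is the nonnegative Laplace–Beltrami operator of $p^{2/d}g$. Let $0=\lambda_1\le\lambda_2\le\cdots$ be its min–max values. The following condition says that no boundary condition is needed at infinity.

**(P)** There are compactly supported Lipschitz functions $0\le\zeta_n\le1$ with $\zeta_n\to1$ point-wise and $\mathcal E(\zeta_n)\to0$.

**Lemma 3.1.** Condition (P) holds for *every* $p$ if $\mathcal M$ is a closed subset of $\mathbb R^m$ with $V(\mathcal M\cap B(0,t))\lesssim t^d$ for $t\ge1$. It also holds if $d\ge3$ and (T1) holds. Under (P), $C_c^\infty(\mathcal M)$ is dense in $\mathcal H$.

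Let $L_N$ be $L_{rw}$ or $L_{un}$, and put $\omega_i=D_i/\bar D$ or $\omega_i=1$ respectively. Then $\omega_i\lesssim1$, and $L_N$ is self-adjoint for $\langle u,v\rangle_N=\frac1N\sum_i\omega_iu_iv_i$. In both cases

$$\langle L_Nu,v\rangle_N=E_N(u,v):=\frac{2}{\epsilon N\bar D}\sum_{i,j}W_{ij}(u_i-u_j)(v_i-v_j),\qquad \frac1{\epsilon N\bar D}\asymp\frac{h^{d-2}}{k^2}.$$

The energy norm is $\|v\|_H^2=E_N(v)+\|v\|_N^2$, and the eigenvalues of $L_N$ are $\lambda_1^N\le\lambda_2^N\le\cdots$.

### 3.2 Convergence for Arbitrary Tails

We start from a consistency estimate that is uniform over all test vectors.

**Proposition 3.2.** Under Assumption 1, let $s\ge4s_N$ and $U=\{\ell\ge s/4\}$. Let $f$ be deterministic, possibly depending on $N$, supported in $\{\ell\ge s\}$, with $\|f\|_*\lesssim1$. With probability at least $1-N^{-4}$, for all $v\in\mathbb R^N$,

$$|E_N(f,v)-\langle\mathcal Lf,v\rangle_N|\lessapprox\Big(\int_U\frac{\delta^2}{\ell^2}d\mu\Big)^{1/2}\Big(E_N(v)+\frac1N\sum_{x_i\in U}\frac{v_i^2}{\ell(x_i)^2}\Big)^{1/2}.\tag{3}$$

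On the same event, if $v$ is a function with $\|v\|_*\lesssim1$, the left side is $\lessapprox\int_U\delta\,\ell^{-2}d\mu$.

**Theorem 3.3.** Under Assumption 1 and (P), the following hold almost surely, for both $L_{rw}$ and $L_{un}$.

1. For each given $f\in L^2(\mu)$ and continuous $\psi$ on $[0,\infty)$ vanishing at infinity, $\|\psi(L_N)f-\psi(\mathcal L)f\|_N\to0$. In particular this holds for the heat semigroup.
2. $\limsup_N\lambda_j^N\le\lambda_j$ for every $j$.
3. Suppose that, along a subsequence, $u^N$ are unit eigenvectors whose eigenvalues tend to $\lambda$, and that $\frac1N\sum_i\omega_i(u_i^N)^4$ is bounded. Then $\mathcal L$ has a unit eigenfunction $\phi$ with eigenvalue $\lambda$ such that, along a further subsequence, $\frac1N\sum_{x_i\in S}(u^N_i-\phi(x_i))^2\to0$ for every compact $S$.

Thus localized eigenvectors are the only possible source of spurious spectrum, whatever the density.

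### 3.3 Convergence of Eigenvalues and Eigenvectors

The next proposition shows that a vector of bounded energy cannot localize on the outliers.

**Proposition 3.4.** Under Assumptions 1 and 2, with probability tending to one, all $v\in\mathbb R^N$ satisfy

$$\frac1N\sum_{t\le\ell(x_i)\le2t}v_i^2\lesssim t^2\log^{\kappa+2}(2+1/t)\,\|v\|_H^2\qquad\text{for all }t\ge s_N,\tag{4}$$

$$\frac1N\sum_{\ell(x_i)<s_N}\omega_iv_i^2\le N^{o(1)}\|v\|_H^2\times\begin{cases}h^2&\text{for }L_{rw},\\ kh^2&\text{for }L_{un}.\end{cases}\tag{5}$$

**Theorem 3.5.** Let Assumptions 1 and 2 hold, and also (P) if $d=2$. Let $L_N=L_{rw}$, or let $L_N=L_{un}$ with $k\le N^{2/(d+2)-\eta}$. Then $\mathcal L$ has discrete spectrum. Fix $j$, and let $u$ be any unit eigenvector of $L_N$ for $\lambda_j^N$.

1. In probability, $\lambda_j^N\to\lambda_j$, and the $\|\cdot\|_N$-distance from $u$ to the eigenspace of $\lambda_j$ tends to zero.
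2. If $d\ge3$, then with probability tending to one there is $\phi$ in that eigenspace, with $\|\phi\|_{L^2(\mu)}=1+o(1)$, such that
$$|\lambda_j^N-\lambda_j|\lessapprox k^{-1/2}+h^{\min(2,\,d-2)},\qquad \|u-\phi\|_H\lessapprox k^{-1/2}+h^{\min(2,\,d/2-1)}.$$

*Remark 3.1.* For $L_{rw}$ and $k\asymp N^{4/(d+4)}$, the eigenvalue error is $\lessapprox N^{-2/(d+4)}$ when $d\ge4$. The eigenvector error obeys the same bound when $d\ge6$. For $d=3$, the choice $k\asymp N^{2/5}$ gives an eigenvalue error $\lessapprox N^{-1/5}$. The term $h^{d-2}$ is the energy needed to cut off the unresolved tails.

### 3.4 Random-walk versus Un-normalized Laplacian

The extra factor $k$ in (5) is not an artifact of the proof.

**Proposition 3.6.** Let $p$ be a finite mixture of Student densities on $\mathbb R^d$, and let $k\ge N^{2/(d+2)+\eta}$. Then for every $j$, the $j$-th eigenvalue of $L_{un}$ tends to $0$ in probability, although $\lambda_2>0$.

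The choice $k\asymp N^{4/(d+4)}$ derived in [8] lies in this range, while $L_{rw}$ converges for all $k$ in (2). As in the fixed-kernel setting of [21], the obstruction comes from small degrees.

## 4 Examples

**Example 4.1 (Gaussian and heavy tails).** Let $\mathcal M=\mathbb R^d$, $p=e^{-\Psi}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Suppose that, for some $\beta\ge0$,

$$|\nabla^n\Psi|\lesssim\langle x\rangle^{n(\beta-1)}\quad(1\le n\le4),\qquad x\cdot\nabla\Psi\ge c_0|x|^\beta\quad\text{for large }|x|,$$

where $c_0>0$, and $c_0>d$ if $\beta=0$. Nondegenerate Gaussians satisfy this with $\beta=2$. Student densities, including the Cauchy density, satisfy it with $\beta=0$. The conditions are preserved by finite mixtures, because they are equivalent to $|\nabla^np|\lesssim\langle x\rangle^{n(\beta-1)}p$ and $-x\cdot\nabla p\ge c_0|x|^\beta p$.

For small $c_1$, the function $r=c_1\langle x\rangle^{1-\beta}$ is a regularity radius. Move toward the origin along a ray at speed $r$. Outside a large ball $\mathcal M_0$,

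$$\frac{d}{dt}\log\ell=r\Big(\frac1d\,\partial_{|x|}\Psi-\partial_{|x|}\log r\Big)\ge c>0,$$

which is (T2). In polar coordinates with this time parameter, $d\mu=\ell^d(|x|/r)^{d-1}|dt|\,d\theta$ and $|dt|\lesssim|d\ell|/\ell$. If $\beta=0$, then $|x|/r$ is bounded, so (T1) holds with $\kappa=0$. If $\beta>0$, the travel time is of order $|x|^\beta$, so $|x|/r\lesssim\log(2+1/\ell)$ and (T1) holds with $\kappa=d-1$. In that case $|\nabla r|\to0$, which is (T3). Condition (P) holds by Lemma 3.1.

*Remark 4.1.* On Gaussian or Student mixtures, no fixed bandwidth $\sigma\le N^{-\eta}$ is consistent. Take $y$ with $N\ell(y)^d=\Lambda$, so that $r(y)\gtrsim\Lambda^{-1/2}$. The ball $B(y,r(y)/2)$ contains about $\Lambda$ samples. With probability $1-O(\Lambda^{2-2d})$, none of them has another sample within distance $r(y)/\Lambda^2$. Their indicator vectors show that the first $j$ eigenvalues of $D-W$ and of $I-D^{-1}W$ are at most $\exp(-N^\eta)$.

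**Example 4.2 (zeros and poles).** Let $\mathcal M$ be a compact manifold with a finite, possibly empty, set of points removed. Near each removed point $y$, let $p(x)$ be $\|x-y\|^a$ times a function that is smooth and positive across $y$, with $a>-d$. Take $r$ to be a small multiple of the distance to the removed set, truncated at $1$. Then $\ell\asymp\|x-y\|^{1+a/d}$ near $y$, and Assumption 2 holds with $\kappa=0$. Logarithmic cutoffs give (P), as in Lemma 3.1.

**Example 4.3 (a tail condition is necessary).** Let $p_0$ be a Student density on $\mathbb R^2$. Obtain a smooth positive $p$ by lowering $p_0$ on the annuli $1<|x-(5n,0)|<2$, $n\ge1$, and renormalizing. Then $p\lesssim p_0$, and $\mathcal E$ does not depend on $p$ because $d=2$. Lemma 5.3 for $p_0$ shows that $\mathcal L$ has discrete spectrum, so $\lambda_2>0$.

The density is at least $p_0$ on the disc inside the $n$-th annulus. We can therefore choose $N_n\to\infty$ such that, with probability at least $1-1/n$ at $N=N_n$, the disc contains samples and all of them have $\hat R_i\le h^{1/2}$. Now lower $p$ so that the annulus has mass at most $1/(nN_n)$. With probability at least $1-2/n$ the annulus is also empty. By (6) below, every edge leaving the disc then has weight at most $\exp(-ch^{-1/2})$. Hence $\lambda_2^{N_n}\to0$ in probability.

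## 5 Proofs

We use Lemma A.1 freely. In particular, $r,p,\ell,\bar R$ and $\varrho$ stay within a factor $1.2$ of their values at $x$ on $\mathcal M\cap B(x,r(x))$.

### 5.1 Proof of Proposition 2.2

The closed ball of radius $\hat R_i$ around $x_i$ contains $k+1$ samples, so $\hat R_j\le\hat R_i+\|x_i-x_j\|$. Therefore

$$W_{ij}\le\exp\Big(-\frac{t^2}{\sigma_0^2(1+t)}\Big),\qquad t=\frac{\|x_i-x_j\|}{\hat R_i}.\tag{6}$$

*Degree bound.* At most $k$ indices $j$ have $t<1$. Sort the others by the integers $a,b\ge0$ such that $2^a\le t<2^{a+1}$ and $2^{-b-1}<\hat R_j/(2^{a+2}\hat R_i)\le2^{-b}$. A set of diameter less than $\rho$ contains at most $k$ samples with $\hat R_j\ge\rho$. So class $(a,b)$ has $O(2^{bm}k)$ members, each of weight at most $\exp(-2^{a+b-2}/\sigma_0^2)$. Summing gives $D_i\lesssim k$.

*Parts 1 and 2.* Condition on $x_i$. The number of other samples in $B(x_i,\varrho(x_i))$ is binomial with mean at most $k/2$. If $\ell(x_i)\ge s_N/2$, the number in $B(x_i,(1\pm C\delta)\bar R)$ has mean

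$$k(1\pm C\delta)^d\big(1+O(h^2/\ell^2+1/N)\big).$$

Chernoff's inequality with $C$ large, and a union bound over $i$, give both parts.

*Part 3.* For a near pair, the exponent in $\bar K$ is $O(\Lambda^4)$, and $\delta\lesssim\Lambda^{-5}$. So the first claim follows from part 2. For any other pair, $t\ge\Lambda^2/2$ in (6). Finally, Lemma A.2 and Bernstein's inequality, conditionally on $x_i$, give $\sum_j\bar K(x_i,x_j)=\bar D(1+O(\delta))$. This yields the estimate of $D_i$. ∎

### 5.2 Cells and Interpolation

Choose a maximal family of points $z_a\in\mathcal M$ such that the balls $B(z_a,\varrho_a)$ are disjoint. Here $\varrho_a,\ell_a,\delta_a$ denote values at $z_a$. The tripled balls cover $\mathcal M$, so there is a Borel partition into *cells* with

$$\mathcal M\cap B(z_a,\varrho_a)\subset C_a\subset B(z_a,3\varrho_a),\qquad \mu(C_a)\asymp\min(\ell_a,h)^d.$$

Call two cells adjacent if $\|z_a-z_b\|\le10\max(\varrho_a,\varrho_b)$. Each cell is adjacent to boundedly many, and the cells met by a path form a connected set for this relation.

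Let $n_a$ be the number of samples in $C_a$, and let $\bar v_a$ be the mean of $v$ over them, with $\bar v_a=0$ if $n_a=0$. Let $\Omega_N$ be the event that Proposition 2.2 holds and

$$n_a=N\mu(C_a)\big(1+O(\sqrt{\Lambda/k})\big)\asymp k\qquad\text{whenever }\ell_a\ge h.$$

There are $O(N)$ such cells, so $\mathbb P(\Omega_N)\ge1-2N^{-5}$. We work on $\Omega_N$ from now on.

By part 1 of Proposition 2.2, $W_{ij}\ge c$ whenever $x_i,x_j$ lie in the same cell or in adjacent cells. Put $e_{ab}=\sum_{x_i\in C_a,x_j\in C_b}W_{ij}(v_i-v_j)^2$. For nonempty adjacent cells, Jensen's inequality gives the first two relations below, and the third is the definition of $E_N$:

$$(\bar v_a-\bar v_b)^2\lesssim\frac{e_{ab}}{n_an_b},\qquad\sum_{x_i\in C_a}(v_i-\bar v_a)^2\lesssim\frac{e_{aa}}{n_a},\qquad\sum_{a,b}e_{ab}\asymp k^2h^{2-d}E_N(v).\tag{7}$$

Let $\theta_a(x)=(4-\|x-z_a\|/\varrho_a)_+$ and $\mathcal Iv=\sum_a\bar v_a\theta_a/\sum_a\theta_a$.

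**Lemma 5.1.** We have $\mathcal E_{\{\ell\ge2h\}}(\mathcal Iv)\lesssim E_N(v)$ and

$$\sum_{\ell_a\ge3h/2}\Big(\frac1N\sum_{x_i\in C_a}(v_i-\bar v_a)^2+\int_{C_a}(\mathcal Iv-\bar v_a)^2d\mu\Big)\lesssim h^2E_N(v).$$

*Proof.* Since $\sum_b\theta_b\ge1$, on $C_a$ we have $|\mathcal Iv-\bar v_a|+\varrho_a|\nabla\mathcal Iv|\lesssim\max_b|\bar v_b-\bar v_a|$, with the maximum over adjacent cells. For $\ell_a\ge3h/2$, these cells have $n_b\asymp k$. Also $\mu(C_a)\asymp h^d$ and $\varrho_a^{d-2}p(z_a)^{1-2/d}\asymp h^{d-2}$. Now sum (7). ∎

**Lemma 5.2.** Suppose that $\Omega_N$ holds and $\|v^N\|_H$ is bounded along a subsequence. Then there are a further subsequence and $v\in\mathcal H$ such that, for all $\zeta\in C_c(\mathcal M)$ and $f\in C(\mathcal M)$,

$$\frac1N\sum_i\omega_i\zeta(x_i)\big(v^N_i-f(x_i)\big)^2\to\int\zeta(v-f)^2d\mu.\tag{8}$$

In particular, $\langle f,v^N\rangle_N\to\int fv\,d\mu$ for $f\in C_c(\mathcal M)$.

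*Proof.* By Lemma 5.1, $\mathcal Iv^N$ is bounded in $H^1_{loc}$. Rellich's theorem gives a limit $v$ in $L^2_{loc}$, and $\mathcal E(v)<\infty$ by lower semicontinuity. On compact sets, the cells shrink and $\omega_i\to1$, $n_a/(N\mu(C_a))\to1$ uniformly. Lemma 5.1 lets us replace both $v_i^N$ and $\mathcal Iv^N$ by $\bar v_a^N$ on each cell, which proves (8). Taking $f=0$ shows that $v\in L^2(\mu)$. The last claim follows by polarization. ∎

### 5.3 Proof of Proposition 3.2

Let $\mathcal A=\{a:\ell_a\ge s/2\}$. If $x,y$ are near and $f(x)\ne f(y)$, then both lie in cells of $\mathcal A$, and $|f(x)-f(y)|\lessapprox h/\ell(x)$. Also $|\mathcal Lf|\lesssim\ell^{-2}$. For $a\in\mathcal A$, set $B_a=B(z_a,10\Lambda^2\bar R(z_a))$ and

$$G_a^2=\frac1{k^2h^2}\sum_{x_i,x_j\in B_a}W_{ij}(v_i-v_j)^2+\frac1{k\ell_a^2}\sum_{x_i\in C_a}v_i^2.$$

Suppose $C_b$ contains a point near a point of $C_a$. There are $\lessapprox1$ such cells, and each is joined to $C_a$ by a chain of $\lessapprox1$ adjacent cells inside $B_a$. By (7),

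$$|\bar v_b-\bar v_a|+\frac1k\sum_{x_j\in C_b}|v_j-\bar v_b|\lessapprox hG_a,\qquad|\bar v_a|\lesssim\ell_aG_a.\tag{9}$$

We will prove

$$|E_N(f,v)-\langle\mathcal Lf,v\rangle_N|\lessapprox\Sigma+N^{-10}E_N(v)^{1/2},\qquad\Sigma:=\sum_{a\in\mathcal A}h^d\,\frac{\delta_a}{\ell_a}\,G_a.\tag{10}$$

This implies the proposition. Indeed, each point lies in $\lessapprox1$ of the balls $B_a$, so Cauchy–Schwarz gives (3). If $\|v\|_*\lesssim1$, then $G_a\lessapprox1/\ell_a$ and $E_N(v)\lesssim h^{-2}$, which gives the second claim. The last term of (10) is absorbed because both integrals in the proposition are $\gtrsim1/N$ unless $f=0$.

We use Bernstein's inequality in the following form. If $|F|\le M$ and $F$ is supported on a set of measure $\lessapprox h^d$, then with probability at least $1-N^{-10}$,

$$\Big|\sum_jF(x_j)-N\int F\,d\mu\Big|\lessapprox M\sqrt k.\tag{11}$$

We apply it $O(N^3)$ times, sometimes conditionally on one sample point. None of the functions $F$ depends on $v$.

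*Step 1: replacing $W$ by $\bar K$.* By Proposition 2.2 and Cauchy–Schwarz, the pairs that are not near contribute at most $N^{-10}E_N(v)^{1/2}$ to $E_N(f,v)$. On near pairs, $|W_{ij}-\bar K(x_i,x_j)|\lessapprox\delta(x_i)$. By (9), the replacement therefore costs

$$\lessapprox\frac{h^{d-2}}{k^2}\sum_{a\in\mathcal A}\delta_a\cdot\frac h{\ell_a}\cdot k^2hG_a=\Sigma.$$

After it, the form equals $\frac1N\sum_iv_i\Gamma_i$, where $\Gamma_i=\frac4{\epsilon\bar D}\sum_j\bar K(x_i,x_j)(f(x_i)-f(x_j))$. It remains to bound $\frac1N\sum_iv_i\xi_i$, where $\xi_i=\Gamma_i-\omega_i\mathcal Lf(x_i)$.

*Step 2: fluctuations of $v$ inside cells.* Let $\mathcal L_h$ be the integral operator of Lemma A.2. For $x_i\in C_a$, (11) gives $|\Gamma_i-\mathcal L_hf(x_i)|\lessapprox k^{-1/2}/(h\ell_a)$. With Lemma A.2 and Proposition 2.2, this yields $|\xi_i|\lessapprox\delta_a/(h\ell_a)$. By (9),

$$\frac1N\sum_{a\in\mathcal A}\sum_{x_i\in C_a}|v_i-\bar v_a|\,|\xi_i|\lessapprox\Sigma.$$

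*Step 3: fluxes between cells.* Define the antisymmetric arrays

$$J^N_{ab}=\frac4{\epsilon N\bar D}\sum_{x_i\in C_a,\,x_j\in C_b}\bar K(x_i,x_j)\big(f(x_i)-f(x_j)\big),$$

$$J_{ab}=\frac{4N}{\epsilon\bar D}\int_{C_a}\int_{C_b}\bar K(x,y)\big(f(x)-f(y)\big)\,d\mu(y)\,d\mu(x).$$

Apply (11) first to the sum over $j$ and then to the sum over $i$. This gives $|J^N_{ab}-J_{ab}|\lessapprox k^{-1/2}h^{d-1}/\ell_a$. By antisymmetry and (9),

$$\Big|\sum_{a,b}\bar v_a(J^N_{ab}-J_{ab})\Big|=\frac12\Big|\sum_{a,b}(\bar v_a-\bar v_b)(J^N_{ab}-J_{ab})\Big|\lessapprox\Sigma.$$

Now $\sum_bJ_{ab}^N=\frac1N\sum_{x_i\in C_a}\Gamma_i$ and $\sum_bJ_{ab}=\int_{C_a}\mathcal L_hf\,d\mu$. Lemma A.2, Proposition 2.2 and (11) give

$$\Big|\int_{C_a}\mathcal L_hf\,d\mu-\frac1N\sum_{x_i\in C_a}\omega_i\mathcal Lf(x_i)\Big|\lessapprox h^d\delta_a\ell_a^{-2}.$$

Multiply by $|\bar v_a|\lesssim\ell_aG_a$ and sum over $a$. We obtain $|\frac1N\sum_a\bar v_a\sum_{x_i\in C_a}\xi_i|\lessapprox\Sigma$, which proves (10). ∎

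### 5.4 Proofs of Lemma 3.1 and Theorem 3.3

*Proof of Lemma 3.1.* In the first case, take $\zeta_n=\min(1,(2-\log\|x\|/\log n)_+)$. The volume bound gives $\int|\nabla\zeta_n|^ddV\lesssim(\log n)^{1-d}$. Since $\int p\,dV=1$, Hölder's inequality gives

$$\mathcal E(\zeta_n)\le\Big(\int|\nabla\zeta_n|^ddV\Big)^{2/d}\to0.$$

In the second case, the cutoffs of Lemma A.1 satisfy $\mathcal E(\chi_s)\lesssim s^{-2}\mu(\ell\le2s)\to0$ as $s\to0$.

For density, bounded functions are dense in $\mathcal H$ by truncation. If $f\in\mathcal H$ is bounded, then $\zeta_nf\to f$ in $\mathcal H$. Finally, $\zeta_nf$ can be mollified in charts. ∎

*Proof of Theorem 3.3.* Fix a countable set $\mathcal F\subset C_c^\infty$ that is dense in $\mathcal H$. By the Borel–Cantelli lemma, almost surely $\Omega_N$ holds eventually, and so does (3) for each $\varphi\in\mathcal F$ with a fixed $s=s(\varphi)$. By (2),

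$$\sup_{\|v\|_H\le1}|E_N(\varphi,v)-\langle\mathcal L\varphi,v\rangle_N|\to0\qquad(\varphi\in\mathcal F).$$

Hence, for any sequence and limit as in Lemma 5.2,

$$E_N(\varphi,v^N)\to\int v\,\mathcal L\varphi\,d\mu=\mathcal E(\varphi,v).\tag{12}$$

*Part 1.* Since $\omega_i\lesssim1$, the law of large numbers gives $\limsup\|f\|_N\lesssim\|f\|_{L^2(\mu)}$ for each fixed $f$. By approximation and the Stone–Weierstrass theorem, we may assume that $f$ is smooth and bounded and that $\psi(\lambda)=(1+\lambda)^{-n}$. The operator $(1+\mathcal L)^{-1}$ preserves smooth bounded functions, so by induction it suffices to treat $n=1$.

The vectors $v^N=(1+L_N)^{-1}f$ are bounded in $\|\cdot\|_H$. By the maximum principle, $\|v^N\|_\infty\le\|f\|_\infty$. By (12), every limit $v$ satisfies $\mathcal E(\varphi,v)+\int\varphi v\,d\mu=\int\varphi f\,d\mu$ for all $\varphi\in\mathcal F$. Thus $v=(1+\mathcal L)^{-1}f$. Using this function in (8) gives convergence on every compact set $S$. The samples outside $S$ contribute $O(\mu(\mathcal M\setminus S))$ in the limit, because both vectors are uniformly bounded.

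*Part 2.* For $\varphi,\varphi'\in\mathcal F$, the sequence $\|\varphi'\|_H$ is bounded by Proposition 3.2. So $E_N(\varphi,\varphi')\to\mathcal E(\varphi,\varphi')$ and $\langle\varphi,\varphi'\rangle_N\to\int\varphi\varphi'd\mu$. Apply the min–max principle.

*Part 3.* Let $\phi$ be a limit of $u^N$ given by Lemma 5.2. By (12), $\mathcal L\phi=\lambda\phi$. So $\phi$ is smooth, and (8) gives convergence on compact sets. The fourth-moment bound and Cauchy–Schwarz give

$$\lim_{s\to0}\limsup_N\frac1N\sum_{\ell(x_i)<s}\omega_i(u_i^N)^2=0.\tag{13}$$

Hence $\|\phi\|_{L^2(\mu)}=1$. ∎

### 5.5 Hardy Inequalities and Proof of Proposition 3.4

**Lemma 5.3.** Under Assumption 2 there are $c>0$ and a compact set $\mathcal M_1$ such that, for all $t>0$ and $f\in H^1_{loc}$,

$$\int_{t\le\ell\le2t}f^2d\mu\lesssim t^2\log^{\kappa+2}(2+1/t)\Big(\mathcal E_{\{\ell\ge ct\}}(f)+\int_{\mathcal M_1}f^2d\mu\Big).\tag{14}$$

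Moreover, $\mathcal L$ has discrete spectrum, and each eigenfunction satisfies $\|\phi\|_*<\infty$.

*Proof.* Let $Q_x=\Phi_x(\{|u|<1/2\})$, and let $f_x$ be the $\mu$-mean of $f$ on $Q_x$. The Poincaré inequality in the chart gives

$$\int_{Q_x}(f-f_x)^2d\mu\lesssim\ell(x)^2\mathcal E_{Q_x}(f).$$

If $\|x-y\|\le r(x)/10$, then $\mu(Q_x\cap Q_y)\asymp\ell(x)^d$. Hence $(f_x-f_y)^2\lesssim\ell(x)^{2-d}\mathcal E_{Q_x\cup Q_y}(f)$.

Let $t\le\ell(x)\le2t$. Since $\ell$ is bounded, the path of (T2) from $x$ lasts a time $O(\log(2+1/t))$. On it, $\ell\gtrsim t$. Sample the path at time steps of at most $1/20$ and add the increments. With $\mathcal M_1$ a compact set containing $Q_y$ for all $y\in\mathcal M_0$, we obtain

$$f_x^2\lesssim\log^2(2+1/t)\,t^{2-d}\,\mathcal E_{\{\ell\ge ct\}}(f)+\int_{\mathcal M_1}f^2d\mu.$$

By (T1), a Whitney cover of $\{t\le\ell\le2t\}$ has $O(\log^\kappa(2+1/t))$ members, each of measure $\asymp t^d$. Summing over them gives (14).

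Summing (14) over dyadic $t$ gives $\int f^2\ell^{-1}d\mu\lesssim\|f\|_{\mathcal H}^2$. With Rellich's theorem on the compact sets $\{\ell\ge s\}$, this shows that $\mathcal H$ embeds compactly in $L^2(\mu)$.

For $q=2d/(d-1)$, the Sobolev inequality in the chart reads

$$\|f\|^2_{L^q(Q_x,\mu)}\lesssim\ell(x)\mathcal E_{Q_x}(f)+\ell(x)^{-1}\int_{Q_x}f^2d\mu.$$

Summing over a Whitney cover of $\mathcal M$ gives $\|f\|_{L^q(\mu)}\lesssim\|f\|_{\mathcal H}$. For a Dirichlet form, such an inequality with $q>2$ implies that $e^{-\mathcal L}$ maps $L^2$ boundedly into $L^\infty$ [12, §2.4]. So the eigenfunctions are bounded.

In the chart $\Phi_x$, multiply $\mathcal L\phi=\lambda\phi$ by $\ell(x)^2$. The resulting equation is uniformly elliptic, with coefficients bounded in $C^3$ uniformly in $x$. Interior Schauder estimates [16, Ch. 6] give $\|\phi\|_*\lesssim\|\phi\|_\infty$. ∎

*Proof of Proposition 3.4.* The cells meeting $\{t\le\ell\le2t\}$ lie in $\{t/2\le\ell\le4t\}$. By Lemma 5.1, the left side of (4) is therefore

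$$\lesssim h^2E_N(v)+\int_{t/2\le\ell\le4t}(\mathcal Iv)^2d\mu.$$

The same lemma gives $\int_{\mathcal M_1}(\mathcal Iv)^2d\mu\lesssim\|v\|_H^2$. Since $t/h\to\infty$, we can apply (14) to $\mathcal Iv$, and (4) follows.

We turn to (5). Put $n_*=\Lambda^\kappa\log\Lambda$, which is $o(k)$ by (2). With probability tending to one:

- (a) Every sample satisfies $N\ell(x_i)^d\ge1/n_*$.
- (b) Every cell with $N\ell_a^d\ge n_*$ has $n_a\asymp N\min(\ell_a,h)^d$.
- (c) $\#\{i:\ell(x_i)\le t\}\lessapprox1+Nt^d$ for all $t>0$.

Indeed, by (T1), the expected number of exceptions to (a) is $O(\Lambda^\kappa/n_*)$. Among the cells with $\ell_a<h$, only $O(\Lambda^\kappa)$ have $N\ell_a^d\in[2^nn_*,2^{n+1}n_*)$. So on $\Omega_N$, (b) fails with probability $\lesssim\Lambda^\kappa\sum_{n\ge0}e^{-c2^nn_*}\to0$. Statement (c) is Chernoff's inequality at dyadic $t\ge N^{-1/d}$.

Let

$$Z=k^2h^{2-d}\|v\|_H^2,\qquad\mathcal T=\{i:\ell(x_i)<2s_N\},\qquad w_i=1+N\min(\ell(x_i),h)^d.$$

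By (7), $\sum_{i,j}W_{ij}(v_i-v_j)^2\lesssim Z$. We claim that

$$\sum_{i\in\mathcal T}w_iv_i^2\le N^{o(1)}Z.\tag{15}$$

*Step 1: populated cells.* Consider a cell with $\ell_a\le3s_N$ and $N\ell_a^d\ge C_1n_*$, where $C_1$ is a large constant. By (T1) there are $\lessapprox1$ such cells.

Follow the path of (T2) from $z_a$ until $\ell$ first equals $4s_N$. This takes time $O(\Lambda)$. On the way, $c\ell_a\le\ell\le4s_N$, so $r/\varrho\lessapprox1$ and the path meets $\lessapprox1$ cells. All of them satisfy (b) and contain $\gtrsim n_a$ samples. By (4), the last cell $C_b$ satisfies

$$\bar v_b^2\lessapprox\frac{Nh^2}{k}\|v\|_H^2\asymp\frac Z{k^2}.$$

Adding the increments (7) along the path gives $\bar v_a^2\lessapprox Z/n_a^2$. With the second inequality of (7), we conclude that

$$n_a\sum_{x_i\in C_a}v_i^2\lessapprox Z.\tag{16}$$

Since $w_i\asymp n_a$ on $C_a$, these cells contribute $\lessapprox Z$ to (15).

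*Step 2: isolated points.* Every remaining $i\in\mathcal T$ has $1/n_*\le N\ell(x_i)^d\le1.2^dC_1n_*$. By (c) there are $\lessapprox1$ such points, and $w_i\lessapprox1$ for each.

Follow the path of (T2) from $x_i$ until $N\ell^d$ first equals $2^dC_1n_*$. This takes time $O(\log n_*)$. The endpoint lies in a cell of Step 1, and we pick a sample $x_j$ in that cell.

Along the path, $|\frac d{dt}\log r|$ is at most the local Lipschitz constant of $r$. If $\kappa=0$, this constant is at most $1/10$ and the time is $O(\log\log\Lambda)$. If $\kappa>0$, the constant is $o(1)$ by (T3) and the time is $O(\log\Lambda)$. In both cases $r$ changes by a factor $\Lambda^{o(1)}$, so $\|x_i-x_j\|\le\Lambda^{o(1)}r(x_i)$.

At both points $\ell\le h$, so $\varrho=r/100$. Part 1 of Proposition 2.2 now gives

$$W_{ij}\ge\exp(-\Lambda^{o(1)})=N^{-o(1)}.$$

Hence $v_i^2\le2v_j^2+2(v_i-v_j)^2\le N^{o(1)}Z$ by (16). This proves (15).

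*Step 3: the weights $\omega_i$.* For $L_{un}$, (5) follows from $w_i\ge1$ and $Z/N\asymp kh^2\|v\|_H^2$.

For $L_{rw}$, we have $Z/(N\bar D)\asymp h^2\|v\|_H^2$. So it suffices to show

$$\sum_{\ell(x_i)<s_N}\sum_jW_{ij}v_i^2\le N^{o(1)}Z.$$

If $j\notin\mathcal T$, the pair is not near, and $W_{ij}\le e^{-c\Lambda^2}$ by Proposition 2.2 at $x_j$. These terms are negligible by (15). If $j\in\mathcal T$, let $i'$ be whichever of $i,j$ has the larger value of $\ell$. Then

$$W_{ij}v_i^2\le2v_{i'}^2+2W_{ij}(v_i-v_j)^2.$$

By (c), a given $i'\in\mathcal T$ arises from $\lessapprox1+N\ell(x_{i'})^d\lessapprox w_{i'}$ pairs. So (15) completes the proof. ∎

### 5.6 Proof of Theorem 3.5

Condition (P) holds by hypothesis or by Lemma 3.1, and the spectrum is discrete by Lemma 5.3.

*Part 1.* It suffices to prove almost sure convergence along subsequences on which the event of Proposition 3.4 eventually holds. Under the conditions on $k$, the right side of (5) is $o(1)\|v\|_H^2$. Summing (4) over dyadic $t$ gives, for each fixed $s$,

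$$\frac1N\sum_{\ell(x_i)<s}\omega_iv_i^2\le(Cs+o(1))\|v\|_H^2.$$

By part 2 of Theorem 3.3, the first $j$ orthonormal eigenvectors are bounded in $\|\cdot\|_H$. They therefore satisfy (13).

Pass to a further subsequence along which their eigenvalues converge. As in part 3 of Theorem 3.3, the eigenvectors converge on compact sets to eigenfunctions, whose eigenvalues are these limits. By (13) and the boundedness of eigenfunctions, the convergence holds in $\|\cdot\|_N$, and the limits are orthonormal. Hence $\lambda_j\le\liminf\lambda_j^N$. Together with part 2 of Theorem 3.3, this proves part 1.

*Part 2.* Let $\lambda=\lambda_j$, $\mathcal J=\{n:\lambda_n=\lambda\}$ and $\mathcal R(f,v)=E_N(f,v)-\lambda\langle f,v\rangle_N$. With $\chi=\chi_{4s_N}$ from Lemma A.1, put

$$\mathcal V=\{\chi\phi:\mathcal L\phi=\lambda\phi\}.$$

By the law of large numbers, $\|\chi\phi\|_N=(1+o(1))\|\phi\|_{L^2(\mu)}$ uniformly on the eigenspace, with probability tending to one.

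Let $f=\chi\phi$ with $\|\phi\|_{L^2(\mu)}\le2$. Then $\|f\|_*\lesssim1$. We apply Proposition 3.2 to a basis of $\mathcal V$ and extend by linearity. By (T1), summing over dyadic levels of $\ell$,

$$\int_{\ell\ge s_N}\frac{\delta^2}{\ell^2}d\mu\lessapprox k^{-1}+h^{\min(4,d-2)},\qquad\int_{\ell\ge s_N}\frac{\delta}{\ell^2}d\mu\lessapprox k^{-1/2}+h^{\min(2,d-2)}.$$

By (4), $\frac1N\sum_{\ell(x_i)\ge s_N}v_i^2/\ell(x_i)^2\lessapprox\|v\|_H^2$.

The function $\mathcal Lf-\lambda f$ is $O(s_N^{-2})$ and is supported in $\{4s_N\le\ell\le8s_N\}$. By (c), this set contains $\lessapprox k$ samples. Therefore

$$|\langle\mathcal Lf-\lambda f,v\rangle_N|\lessapprox h^{d/2-1}\|v\|_H,\qquad|\langle\mathcal Lf-\lambda f,f\rangle_N|\lessapprox h^{d-2}.$$

Combining these bounds with Proposition 3.2, we get

$$|\mathcal R(f,v)|\lessapprox\tau\|v\|_H\ \text{ for all }v,\qquad|\mathcal R(f,f)|\lessapprox k^{-1/2}+h^{\min(2,d-2)},\tag{17}$$

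where $\tau=k^{-1/2}+h^{\min(2,d/2-1)}$.

Expand $f=\sum_na_nu_n$ in orthonormal eigenvectors of $L_N$. The first bound in (17) says that

$$\sum_n\frac{(\lambda_n^N-\lambda)^2}{1+\lambda_n^N}\,a_n^2\lessapprox\tau^2.$$

By part 1, with probability tending to one, $|\lambda_n^N-\lambda|\ge c(1+\lambda_n^N)$ for all $n\notin\mathcal J$. Let $\Pi$ be the orthogonal projection onto the span of $\{u_n\}_{n\in\mathcal J}$. Then $\|f-\Pi f\|_H\lessapprox\tau$, and this bound tends to zero by (2). So $\Pi$ is nearly isometric on $\mathcal V$. By counting dimensions, it maps $\mathcal V$ onto that span.

Write $u=\Pi f$ with $f=\chi\phi$ and $\|\phi\|_{L^2(\mu)}=1+o(1)$. Since $\Pi$ commutes with $L_N$,

$$\lambda_j^N-\lambda=\mathcal R(u,u)=\mathcal R(f,f)-\mathcal R(f-u,f-u).$$

The last term is $\lessapprox\tau^2$, so (17) gives the eigenvalue bound.

Finally, $D_i\lesssim k$ implies $\|v\|_H^2\lesssim h^{-2}\frac1N\sum_iv_i^2$. The bounded function $\phi-f$ is nonzero at $\lessapprox k$ samples, so $\|\phi-f\|_H^2\lessapprox h^{d-2}$. This gives the eigenvector bound. ∎

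### 5.7 Proof of Proposition 3.6

Let $\nu$ be the smallest number of degrees of freedom in the mixture, so that $\mu(|x|>t)\asymp t^{-\nu}$ for $t\ge1$. Put $T=(N/\Lambda)^{1/\nu}$. With probability tending to one, at least $j$ samples have norm at least $T$, only $\lessapprox1$ samples have norm at least $T/\Lambda^2$, and more than $k$ samples lie in the unit ball.

The last fact gives $\hat R_n\le|x_n|+1$ for every $n$. If $|x_i|\ge T$ and $|x_n|\le T/\Lambda^2$, it follows that $W_{in}\le e^{-c\Lambda^2}$. Hence $D_i\lessapprox1$ whenever $|x_i|\ge T$. On vectors supported on $j$ such points, the Rayleigh quotient of $L_{un}$ is at most

$$\frac{8}{\epsilon\bar D}\max_{|x_i|\ge T}D_i\lessapprox\frac1{kh^2}\lesssim N^{-\eta}.$$

The min–max principle gives the claim. We have $\lambda_2>0$ because $\mathbb R^d$ is connected and the spectrum of $\mathcal L$ is discrete. ∎

## 6 Discussion

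Several questions remain. First, in dimension two we prove convergence without a rate, because the cost $h^{d-2}$ of cutting off the tails no longer tends to zero. We also do not claim that the rates for $d\ge3$ are optimal. Second, Assumption 2 does not cover a density that stays positive up to a boundary, or one that vanishes like a power along a hypersurface. Third, we treat only the original kernel, which is the case $\alpha=0$ of the family in [8]. The normalization $\alpha=1$ slows the walk in the tails and would need a different version of Proposition 3.4.

## Appendix A. Geometric Lemmas

**Lemma A.1.** Under Assumption 1, a regularity radius exists. Every regularity radius has the following properties.

1. On $\mathcal M\cap B(x,r(x))$, each of $r,p,\ell,\bar R,\varrho$ is within a factor $1.2$ of its value at $x$. For $t\le r(x)/2$,
$$\mu(B(x,t))=v_dt^dp(x)\big(1+O(t^2/r(x)^2)\big)\quad\text{and}\quad\mu(B(x,t))\asymp t^dp(x).$$
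In particular, $\ell$ is bounded.
2. Every $S\subset\mathcal M$ has a *Whitney cover*. This is a family of points $y_n\in S$ such that the balls $B(y_n,r(y_n)/10)$ are disjoint, the balls $B(y_n,r(y_n)/4)$ cover $S$, and the balls $B(y_n,r(y_n))$ have bounded overlap.
3. The set $\{\ell\ge s\}$ is compact. There is a smooth $0\le\chi_s\le1$, supported in it and equal to $1$ on $\{\ell\ge2s\}$, with $\|\chi_s\|_*\lesssim1$ uniformly in $s$.

*Proof.* The chart conditions at $x$ hold for all radii up to some $r_0(x)$, which can be chosen locally bounded from below. Take $r(x)=\inf_y(r_0(y)+\|x-y\|/10)$.

The first claim of part 1 is immediate from Definition 2.1. In the chart, the ball $B(x,t)$ lies between the centered balls of radii $(t/r)(1-Ct^2/r^2)$ and $t/r$. The Jacobian is $r^d(1+O(|u|^2))$, and the linear term of $p$ integrates to zero on a centered ball. This gives the volume formula.

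For part 2, take a maximal family with the disjointness property. The covering property follows from the Lipschitz bound on $r$, and the bounded overlap follows by comparing volumes in $\mathbb R^m$.

For part 3, a Whitney cover of $\{\ell\ge s\}$ is finite, since its disjoint balls have measure $\gtrsim s^d$. This gives compactness. Let $\zeta$ be smooth with values in $[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. With $y_n$ a Whitney cover of $\{\ell\ge2s\}$, take

$$\chi_s(x)=1-\prod_n\big(1-\zeta(\|x-y_n\|/r(y_n))\big).\qquad∎$$

The next lemma is the standard variable-bandwidth expansion [3, 8], with the dependence on the location made explicit.

**Lemma A.2.** If $\ell(x)\ge s_N$, then $(\pi\epsilon)^{-d/2}\int\bar K(x,y)d\mu(y)=1+O(h^2/\ell(x)^2)$, and

$$\mathcal L_hf(x):=\frac{4}{\epsilon(\pi\epsilon)^{d/2}}\int\bar K(x,y)(f(x)-f(y))\,d\mu(y)=\mathcal Lf(x)+O\big(\|f\|_*h^2\ell(x)^{-4}\big).$$

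*Proof.* Put $t=\sigma_0h/\ell(x)$, $q=\log(p\circ\Phi_x/p(x))$ and $\tilde f=f\circ\Phi_x$. Substitute $y=\Phi_x(tu)$. On the near region, $\bar K\,d\mu=\epsilon^{d/2}H(t,u)\,du$, where

$$H(t,u)=\exp\Big(-\big(|u|^2+t^{-2}|F_x(tu)|^2\big)e^{q(tu)/d}\Big)\,e^{q(tu)}\sqrt{\det\big(I+DF_x^{T}DF_x\big)(tu)}.$$

The near region lies between two balls $\{|u|\le c\Lambda^2\}$ and $\{|u|\le C\Lambda^2\}$. Replacing it by the smaller ball costs $O(e^{-c\Lambda^4})$.

On that ball, the $t$-derivatives of $H$ up to order four are $\lesssim e^{-c|u|^2}$. Those of $H\cdot(\tilde f(0)-\tilde f(tu))$ are $\lesssim\|f\|_*e^{-c|u|^2}$. Both functions are invariant under $(t,u)\mapsto(-t,-u)$, so their integrals are even in $t$. The first claim follows.

For the second, note that

$$H(t,u)=e^{-|u|^2}\Big(1+t\big(1-|u|^2/d\big)\nabla q(0)\cdot u\Big)+O\big(t^2e^{-c|u|^2}\big).$$

Under the density $\pi^{-d/2}e^{-|u|^2}$, the means of $u_1^2$ and $|u|^2u_1^2$ are $1/2$ and $(d+2)/4$. Hence

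$$\pi^{-d/2}\int H\cdot\big(\tilde f(0)-\tilde f(tu)\big)\,du=-\frac{t^2}4\Big(\Delta\tilde f+\big(1-\tfrac2d\big)\nabla q\cdot\nabla\tilde f\Big)(0)+O(\|f\|_*t^4).$$

The Christoffel symbols of the chart vanish at $0$, so the main term equals $\frac14t^2\ell(x)^2\mathcal Lf(x)=\frac\epsilon4\mathcal Lf(x)$. Multiplying by $4/\epsilon$ finishes the proof. ∎
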